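# A Quillen Theorem A for oplax functors of strict, weak and Gray ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara and Maltsiniotis proved Quillen's Theorem A for triangles of strict ∞-functors commuting up to an oplax transformation. We extend it to oplax functors, normalised or not, and in fact to all maps of nerves that commute with faces. The base may be a strict ∞-category, a weak complicial set or a Gray ∞-category. We also prove a converse, and we determine the sets of objects on which it suffices to test the hypothesis. The main tool is a base change theorem along maps that ignore degeneracies.

## Introduction

### Theorem A and higher categories

Quillen's Theorem A [Q] shows that a functor induces a homotopy equivalence of classifying spaces as soon as it does so on slices. A strict ∞-category $C$ also has a classifying space, given by its Street nerve $NC$. A strict ∞-functor is a *Thomason equivalence* when its nerve is a weak equivalence. Our starting point is the following result, in which $c\backslash A$ is the slice of $A$ under $c$.

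**Theorem** (Ara–Maltsiniotis [AM1], [AM2, 7.8]). *Let $u:A\to B$, $v:A\to C$, $w:B\to C$ be strict ∞-functors and $\alpha:v\Rightarrow wu$ an oplax transformation. If the induced ∞-functors $c\backslash A\to c\backslash B$ are Thomason equivalences for all objects $c$ of $C$, then $u$ is a Thomason equivalence.*

More is known in dimension 2. After Bullejos and Cegarra [BC] had treated strict 2-functors, del Hoyo [dH] and Chiche [Ch] proved Theorem A for lax functors. Chiche's version allows non-normalised functors and triangles commuting up to a transformation. Lax functors between bicategories are treated in [CCH].

For quasi-categories, Joyal's form of the theorem [Lu, 4.1.3.1] has a converse: it characterises cofinal functors. Cofinality criteria have since been obtained for $(\infty,2)$-categories by Abellán and Stern [AS], and for $(\infty,\infty)$-categories by Loubaton [Lo, 4.2.3.21] and by Gepner and Heine [GH]. They concern functors that preserve composition up to equivalence. See also [Le] for enriched categories and [ERW] for non-unital topological categories.

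The aim of this paper is to prove the lax theorem, with a converse, in all dimensions.

### Theorem A for oplax functors

An oplax functor of 2-categories induces a map of nerves that commutes with faces. If the functor is normalised, this map also commutes with degeneracies. Normalised oplax 3-functors likewise induce maps of Street nerves [Ga]. We therefore work with arbitrary face-preserving maps, and impose no condition on units.

To a face-preserving map $A\to S$ and a vertex $c$ of $S$ we attach a *lax slice* $c\Downarrow A$. For 2-categories it is, up to duality, the slice used by del Hoyo and Chiche.

**Theorem** (see 5.2). *Let $S$ be the nerve of a strict ∞-category, the nerve of a Gray ∞-category, or a weak complicial set. Let $A$ and $B$ be simplicial sets, let $u:A\to B$, $v:A\to S$, $w:B\to S$ be face-preserving maps, and let $\alpha$ be a homotopy from $v$ to $wu$. The following conditions on the morphisms that $(u,\alpha)$ induces in the homotopy category are equivalent:*

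*(a) $c\Downarrow A\to c\Downarrow B$ is invertible for every vertex $c$;*

*(b) $A\times_SE\to B\times_SE$ is invertible for every left fibration $E\to S$.*

*They imply that $u$ is a weak equivalence. If all the data respect degeneracies, the lax slices can be replaced by the slices $c\backslash A$ and $c\backslash B$.*

Condition (b) says that every diagram of spaces on $S$ has the same homotopy colimit over $A$ and over $B$. The theorem also holds for $k$-connected maps and for homology isomorphisms. We complete it in two ways.

- It suffices to test (a) on a set $\Sigma$ of objects exactly when the full subobject $S_\Sigma$ has weakly contractible slices $S_\Sigma/d$ for all $d$ (Theorem 4.5).
- For a non-normalised functor, $c\backslash A$ and $c\Downarrow A$ can have different homotopy types (Example 6.3). For commutative triangles, Theorem A nevertheless remains true with the slices $c\backslash A$ (Theorem 6.2). Only its converse fails.

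Some special cases were known. For a commutative triangle of simplicial maps over a Street nerve, the direct implication can be read off from the proof in [AM2]. The criteria of [Lo] and [GH] overlap with ours for functors preserving composition, but they deal with a finer notion of cofinality and do not follow from it. We know of no earlier version for non-normalised functors in dimension above 2, or for nerves of Gray ∞-categories.

### Proper maps and horn fillers

We follow Quillen's bisimplicial argument, as presented in [AM2]. Its key input there is a deformation retraction of the slice under a simplex onto the slice under its last vertex. We obtain this retraction by filling inner horns, so that the strict, weak and Gray cases are treated together.

Dispensing with degeneracies takes two further steps. We show that the projection $c\Downarrow S\to S$ is *proper*, in a sense modelled on Grothendieck's proper functors [Ma]. We then show, by induction on connectivity, that the pullback of a proper map along a face-preserving map has the expected homotopy type.

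### Organisation of the paper

Section 1 contains simplicial preliminaries and Section 2 the base change theorem. Section 3 studies the two kinds of slices. Theorem A is proved for commutative triangles of simplicial maps in Section 4, and in general in Section 5. Section 6 returns to the slices $c\backslash A$. Appendix A treats nerves of Gray ∞-categories, and Appendix B recovers the theorem of Ara and Maltsiniotis.

## 1. Simplicial preliminaries

**1.1.** We write $[n]=\{0<\dots<n\}$, and $\Delta^\Omega$ for the simplex on a finite linear order $\Omega$. The $i$-th vertex of a simplex $x$ is $x_i$, and $\star$ denotes the join.

A *semi-simplicial set* has face operators only. We regard simplicial sets as semi-simplicial by forgetting the degeneracy operators. Products and fibre products are taken degreewise. Maps between simplicial sets are simplicial unless we call them semi-simplicial.

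The forgetful functor has a left adjoint $X\mapsto\widehat X$. An $n$-simplex of $\widehat X$ is a pair $(x,s)$, with $s:[n]\to[r]$ a monotone surjection and $x\in X_r$. The realisations of $X$ and of the simplicial set $\widehat X$ coincide. For $X$ simplicial, the counit $\widehat X\to X$ is a weak equivalence [ERW, §1]. Hence homotopical notions are unambiguous, and the unit $X\to\widehat X$ is always a weak equivalence. We write $\mathrm{Ho}$ for the homotopy category.

A map is *$k$-connected* if its homotopy fibres are $(k-1)$-connected. A space is $(-1)$-connected if it is nonempty, and every space is $j$-connected for $j\le-2$.

**1.2.** For an $m$-simplex $z$ of a semi-simplicial set $S$, the slice $z\backslash S$ has as $n$-simplices the $(m+1+n)$-simplices of $S$ with front face $z$. Taking back faces gives a map $z\backslash S\to S$. For $X\to S$ we put $z\backslash X=X\times_S z\backslash S$. The slices $X/z$ are defined dually. If $S$ is simplicial, then $z\backslash S$ and $S/z$ are contractible simplicial sets [AM2, 1.12].

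We call a semi-simplicial set $X$ *soft* if $x\backslash X$ is weakly contractible for every simplex $x$ of $X$. This adapts the soft units of [ERW]. Every simplicial set is soft.

**1.3.** For simplicial maps $Z\to S\leftarrow X$, let $Z\downarrow_SX$ be the bisimplicial set of [AM2, 1.6]. Its rows and columns are
$$(Z\downarrow_SX)_{m,\bullet}=\coprod_{z\in Z_m}z\backslash X,\qquad (Z\downarrow_SX)_{\bullet,n}=\coprod_{x\in X_n}Z/x,$$
where $z$ and $x$ stand for their images in $S$. We identify bisimplicial sets with their diagonals. A map that is a weak equivalence on all rows, or on all columns, is a weak equivalence. In particular the projections $S\downarrow_SX\to X$ and $Z\downarrow_SS\to Z$ are weak equivalences.

**1.4.** We shall use *cell induction*. Consider two functors from simplicial (or semi-simplicial) sets over $S$ to spaces. Suppose that both send sums, pushouts along monomorphisms and increasing unions to homotopy colimits. By induction over skeleta, a natural transformation between them is a weak equivalence as soon as it is one on representables.

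For instance, if $E\to S$ has weakly contractible pullback over every simplex, then all its pullbacks along simplicial maps are weak equivalences.

**Lemma 1.5.** *Let $\Phi$ be a functor from simplicial sets over $S$ to simplicial sets that preserves colimits and monomorphisms. If $\Phi(\{0\})\to\Phi(\Delta^m)$ is a weak equivalence for every $\Delta^m\to S$, then $\Phi$ sends left anodyne maps to weak equivalences. The dual statement holds for last vertices and right anodyne maps.*

*Proof.* If $K\subset\Delta^m$ is a nonempty union of faces containing $0$, then $\Phi(\{0\})\to\Phi(K)$ is a weak equivalence, by induction on the number of faces. This handles $\Lambda^m_0\to\Delta^m$.

For $0<k<m$, let $K$ be the union of the faces $d_i\Delta^m$ with $i\ne0,k$. Then $K\to\Lambda^m_k$ is a pushout of $\Lambda^{m-1}_{k-1}\to\Delta^{m-1}$, so induction on $m$ handles $\Lambda^m_k\to\Delta^m$. Finally, the maps that $\Phi$ sends to trivial cofibrations form a saturated class. ∎

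**1.6.** Let $M\to\Delta^1$ be a semi-simplicial map, with fibres $M^0$ and $M^1$. The *front part* of a simplex of $M$ is the face, possibly empty, spanned by its vertices over $0$. For a subobject $Z\subset M^0$, let $M(Z)$ consist of the simplices whose front part is empty or lies in $Z$. For a simplex $y$ of $M^0$, put $\mathrm{Lk}(y)=M^1\times_M y\backslash M$.

**Lemma 1.7.** *Suppose that $\mathrm{Lk}(y)$ is $(k-m-1)$-connected for every $m$ and every $m$-simplex $y$ of $M^0$ not in $Z$. Then $M(Z)\to M$ is $k$-connected.*

*Proof.* Add the simplices $y$ to $Z$ in order of increasing dimension. On realisations, adding $y$ is a pushout of
$$|\partial\Delta^m|\star|\mathrm{Lk}(y)|\longrightarrow|\Delta^m|\star|\mathrm{Lk}(y)|.$$
The target is contractible. The source is the $m$-fold suspension of $|\mathrm{Lk}(y)|$, so it is $(k-1)$-connected. Each step is therefore a $k$-connected cofibration. ∎

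## 2. Proper maps and base change

**2.1.** We call a simplicial map $p:E\to S$ *proper* if, for every simplex $y$ of $E$, the map
$$p_y:y\backslash E\to p(y)\backslash S$$
has weakly contractible fibres over vertices.

Pullbacks of proper maps are proper, since the fibres in question do not change. If $p$ is proper then so is each $p_y$, because a slice of $y\backslash E$ is a slice of $E$, and likewise for $S$.

Left fibrations are proper. Indeed $\Delta^m\star\partial\Delta^q\to\Delta^m\star\Delta^q$ is the left cone on a monomorphism, hence left anodyne, so $p_y$ is a trivial fibration.

**Proposition 2.2.** *Let $p:E\to S$ be proper.*

*(a) For every $\Delta^n\to S$, the inclusion $\{n\}\times_SE\to\Delta^n\times_SE$ is a weak equivalence.*

*(b) Every pullback of $p_y$ along a simplicial map is a weak equivalence.*

*(c) The functor $X\mapsto X\times_SE$ sends right anodyne maps to weak equivalences.*

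*(d) For simplicial maps $X\to S$, there is a natural zigzag of weak equivalences between $X\times_SE$ and $E\downarrow_SX$.*

*Proof.* For (a), we may assume $S=\Delta^n$. Map $\Delta^n$ to $\Delta^1$ by sending only $n$ to $1$. Then $\mathrm{Lk}(y)$ is the fibre of $p_y$ over the vertex $(p(y),n)$. Apply Lemma 1.7 with $Z=\varnothing$, for all $k$.

By (a) applied to $p_y$, the pullback of $p_y$ over each simplex is weakly contractible. This gives (b) by 1.4. Assertion (c) follows from (a) and Lemma 1.5.

For (d), consider
$$X\times_SE\longleftarrow E\downarrow_E(X\times_SE)\longrightarrow E\downarrow_SX.$$
The left map is a weak equivalence by 1.3. On each row, the right map is a sum of pullbacks of maps $p_y$, so (b) applies. ∎

The next theorem is what allows us to ignore units.

**Theorem 2.3** (Base change). *Let $E\to S$ be proper, $X$ a soft semi-simplicial set and $v:X\to S$ a semi-simplicial map. Then*
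$$X\times_SE\longrightarrow\widehat X\times_SE$$
*is a weak equivalence.*

*Proof.* We show by induction on $k\ge-1$ that this map is $k$-connected for all such data. The case $k=-1$ is vacuous. Assume the claim for $k$.

Put $Y=X\times_SE$ and $P=\widehat X\times_SE$. A simplex of $P$ is a triple $(x,s,e)$ with $p(e)=s^*v(x)$. It lies in $Y$ exactly when $s$ is an identity. In particular $Y$ contains every vertex of $P$.

Let $M\subset P\times\Delta^1$ consist of the pairs $((x,s,e),\varphi)$ such that
$$\varphi(i)=1\ \Longrightarrow\ s^{-1}(s(i))=\{i\}.$$
This condition is stable under faces. We have $M^0=P$, $M^1=Y$ and $M(Y)=Y\times\Delta^1$. Inclusion at $0$ and projection exhibit $Y\to P$ as a retract of $M(Y)\to M$. It is thus enough to show that the latter map is $(k+1)$-connected.

Let $y=(x,s,e)$ be an $m$-simplex of $P$ not in $Y$, so that $m\ge1$. A simplex of $\mathrm{Lk}(y)$ has the form $(x',s\star\mathrm{id},e')$, where $x'$ has front face $x$ and $e'$ has front face $e$. Hence
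$$\mathrm{Lk}(y)=(x\backslash X)\times_{p(e)\backslash S}(e\backslash E),$$
the pullback being taken along the semi-simplicial map $x'\mapsto(s\star\mathrm{id})^*v(x')$.

Now $x\backslash X$ is soft, as its slices are slices of $X$, and $p_e$ is proper. By induction, the map
$$\mathrm{Lk}(y)\longrightarrow\widehat{x\backslash X}\times_{p(e)\backslash S}(e\backslash E)$$
is $k$-connected. Its target is weakly contractible, by 2.2(b) and the softness of $X$. So $\mathrm{Lk}(y)$ is $(k-1)$-connected. As $m\ge1$, it is $(k-m)$-connected. Lemma 1.7 now shows that $M(Y)\to M$ is $(k+1)$-connected. ∎

**Corollary 2.4.** *If $X$ is soft and $K$ is simplicial, then $|X\times K|\to|X|\times|K|$ is a weak equivalence.*

*Proof.* The map $K\to\Delta^0$ is proper by 1.2, so $X\times K\to\widehat X\times K$ is a weak equivalence. ∎

## 3. Higher categories and their slices

**3.1.** A *stratified set* is a simplicial set with a class of simplices of positive dimension, called *thin*, that contains the degenerate ones. Let $0<k<n$. An $n$-simplex, or a horn of shape $\Lambda^n_k$, is *admissible at $k$* if all its faces containing $k-1,k,k+1$ are thin. For a simplex this includes the simplex itself. Consider the following conditions.

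- **(F)** Every inner horn $\Lambda^n_k$ admissible at $k$ has a thin filler.
- **(U)** Such a thin filler is unique.
- **(T)** If $x$ is admissible at $k$, and $d_{k-1}x$ and $d_{k+1}x$ are thin, then $d_kx$ is thin.

In this paper a *higher category* is a stratified set satisfying (F) and at least one of (U) and (T). This notion is stable under $S\mapsto S^{\mathrm{op}}$. Homotopical notions refer to the underlying simplicial set.

**Examples 3.2.** Weak complicial sets [V2] satisfy (F) and (T) by definition. So do quasi-categories, with all simplices of positive dimension declared thin.

In the Street nerve of a strict ∞-category, call a simplex thin if its top cell is an identity. Then (F), (U) and (T) hold [Str], [V1].

The nerve of a Gray ∞-category satisfies (F) and (U), as we show in Appendix A.

*From now on, $S$ is a higher category.*

**3.3.** Let $z$ be an $m$-simplex of $S$. A $q$-simplex of $z\backslash S$ is a map $\Delta^m\star\Delta^q\to S$. We call it *thin at $j\in[q]$* if it is thin on every face $(I\cup\{m\})\star J$ with $\varnothing\ne I\subset[m-1]$ and $\min J=j$. For $m=0$ there is no condition. If $\theta$ is a simplicial operator and $x$ is thin at $\theta(j)$, then $\theta^*x$ is thin at $j$.

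**Proposition 3.4.** *Let $z'$ be the face of $z$ spanned by $l,\dots,m$. Let $R\to z'\backslash S$ be a map whose image consists of simplices thin at every vertex. Then the projection*
$$r:P=R\times_{z'\backslash S}z\backslash S\longrightarrow R$$
*has a section $s$, and there is a homotopy from $sr$ to the identity over $R$.*

*In particular $z\backslash S\to z_m\backslash S$ is a homotopy equivalence over $S$, and $z\backslash X\to z_m\backslash X$ is a homotopy equivalence for every simplicial map $X\to S$.*

For strict ∞-functors, the last assertion is due to Ara and Maltsiniotis [AM2, 5.17].

*Proof.* Let $L_0\subset L$ be simplicial sets. Let $V$ be a set of vertices of $L$ containing the first vertex of every simplex outside $L_0$. Call a map to $P$ *good* if the image in $z\backslash S$ of each simplex is thin at those of its vertices that lie in $V$. We claim that, given $L\to R$, every good lift on $L_0$ extends to a good lift on $L$.

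By the last sentence of 3.3, we may attach one simplex at a time. So assume $L=\Delta^q$, $L_0=\partial\Delta^q$ and $0\in V$. We must extend a map defined on
$$\Delta^m\star\partial\Delta^q\ \cup\ \Delta^{\{l,\dots,m\}}\star\Delta^q.$$
The missing faces come in pairs $I\star[q]$ and $(I\cup\{m\})\star[q]$, where $I\subset[m-1]$ is not contained in $\{l,\dots,m-1\}$. Add these pairs in order of increasing $|I|$.

Each step fills an inner horn at $m$. The faces that must be thin have the form $(I'\cup\{m\})\star J$ with $I'\neq\varnothing$ and $0\in J$. For $J\ne[q]$ they are thin by goodness on $L_0$. For $J=[q]$ they are thin by the hypothesis on $R$ or by an earlier step. So (F) provides a thin filler, and the resulting lift is good.

Taking $L=R$, $L_0=\varnothing$ and $V$ the set of all vertices gives $s$. Next take $L=P\times\Delta^1$ and $L_0=P\times\partial\Delta^1$, with the lift $(sr,\mathrm{id})$, and let $V$ consist of the vertices over $0$. This gives the homotopy. ∎

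**3.5.** We now define the lax slices. A nondegenerate simplex of $\Delta^\Omega\times\Delta^1$ has vertex set $I\times\{0\}\cup J\times\{1\}$, where $i\le j$ for all $i\in I$ and $j\in J$. We denote it by $(I|J)$. It is *marked* if
$$I\ne\varnothing,\qquad |J|\ge2,\qquad \max I=\min J.$$
This is the stratification of Verity's tensor product $\Delta^\Omega\otimes\Delta^1$ [V1]. A map from a subcomplex to $S$ is *marked* if it sends marked simplices to thin ones.

An $n$-simplex of $c\Downarrow S$ is a marked map $\Delta^n\times\Delta^1\to S$ that is constant with value $c$ at level $0$. Simplicial operators send marked simplices to marked or degenerate ones, so $c\Downarrow S$ is a simplicial set. Restriction to level $1$ gives $p:c\Downarrow S\to S$. For a semi-simplicial map $X\to S$, the *lax slice* is
$$c\Downarrow X=X\times_S(c\Downarrow S).$$
The degenerate edge at $c$ defines a vertex $1_c$ of $c\Downarrow S$ and of $c\backslash S$.

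**Lemma 3.6.** *The maps $\{1_c\}\to c\Downarrow S$ and $\{1_c\}\to c\backslash S$ are left anodyne.*

*Proof.* Let $E$ be either slice. It suffices to give a homotopy from the constant map $1_c$ to the identity, constant on $1_c$. Then $\{1_c\}\to E$ is a retract of the left anodyne map $\{1_c\}\times\Delta^1\cup E\times\{0\}\to E\times\Delta^1$.

For $c\Downarrow S$, send $(h,\varphi)$ to the composite of $h$ with $(i,\varepsilon)\mapsto(i,\min(\varepsilon,\varphi(i)))$. This last map fixes a marked simplex $(I|J)$ if $\varphi(\max I)=1$, and makes it degenerate otherwise. So the composite is marked.

For $c\backslash S$, precompose $\Delta^0\star\Delta^n\to S$ with the map that collapses $\varphi^{-1}(0)$ to the cone point. ∎

**Theorem 3.7.** *The projection $p:c\Downarrow S\to S$ is proper.*

*Proof.* Fix an $n$-simplex $y$ of $c\Downarrow S$ and an $(n+1)$-simplex $\tau$ of $S$ with front face $p(y)$. Let $F$ be the fibre of $p_y$ over $\tau$.

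For a finite linear order $\Omega$, let $F(\Omega)$ be the set of marked maps $\Delta^{[n]\star\Omega}\times\Delta^1\to S$ that extend $y$, are constant at level $0$, and are given at level $1$ by $\tau$, with $\Omega$ collapsed to its last vertex. Thus $F([q])=F_q$ and $F(\varnothing)=\{y\}$.

Let $o$ be a new element. We construct maps
$$F(\Omega)\to F(\{o\}\star\Omega),\qquad h\mapsto h^+,$$
that commute with restriction to subsets of $\Omega$, with $h^+$ extending $h$. They extend the identity of $F$ to its semi-simplicial cone, so $F$ is weakly contractible.

*Step 1.* Let $R\subset\Delta^{[n]\star\{o\}\star\Omega}\times\Delta^1$ be the subcomplex of simplices $(I|J)$ with $o\notin I$. By induction on $|\Omega|$, we extend $h$ to a marked map $g:R\to S$, given by $\tau$ at level $1$ and compatible with restriction to proper subsets of $\Omega$.

These requirements prescribe $g$ consistently, except on the simplices $(I|J)$ with
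$$\varnothing\ne I\subset[n],\qquad J\supset\{o\}\cup\Omega.$$
Such a simplex is marked exactly when $i=\max I$ lies in $J$. Pair each marked one with its unmarked face $(I|J-i)$, and order the pairs lexicographically by $(|I|,|J|)$.

Every other proper face of a marked $(I|J)$ is prescribed or belongs to an earlier pair. We thus have an inner horn at the vertex $(i,1)$. Its faces containing $(i,0)$, $(i,1)$ and the next vertex are marked, so the horn is admissible. Choose a thin filler by (F).

*Step 2.* We claim that $g(I|J)$ is thin whenever $I\subset[n]$, $o\in J$ and $J\cap\Omega\ne\varnothing$.

Suppose first that (T) holds, and argue by induction on $|I|$. If $I$ is empty, the simplex $g(I|J)$ is degenerate. If $(I|J)$ is marked, there is nothing to prove. Otherwise let $i=\max I$. The simplex $g(I|J\cup i)$ is admissible at $(i,1)$. Its face omitting the preceding vertex is $g(I-i\,|\,J\cup i)$, which is thin by induction. Its face omitting the following vertex is the image of a marked simplex, since $|J|\ge2$. By (T), $g(I|J)$ is thin.

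Suppose now that (U) holds. Let $R'\subset R$ consist of the $(I|J)$ with $I\subset[n]$, and let $\kappa:R'\to R'$ collapse $\Omega$ to $o$. The maps $g$ and $g\kappa$ are marked on $R'$, and they agree when $I=\varnothing$ or $J\subset[n]$. The remaining simplices of $R'$ are attached along admissible horns, by the pairing and ordering of Step 1. So $g=g\kappa$ on $R'$ by (U), and the simplices in the claim are degenerate.

*Step 3.* Let $\rho$ be the retraction onto $R$ that sends $(o,0)$ to $(n,0)$ and fixes the other vertices. Put $h^+=g\rho$. It only remains to check that $h^+$ is marked.

Let $(I|J)$ be marked. If $\max I\ne o$, its image under $\rho$ is marked or degenerate. If $\max I=o$, then $J$ contains $o$ and meets $\Omega$, so its image is degenerate or covered by Step 2. ∎

## 4. A Theorem A for commutative triangles

*In this section all maps are simplicial.*

**Lemma 4.1.** *Let $X\to S$ be a map, and $\sigma:\Delta^m\to S$ a simplex with first vertex $c$. Then $\{c\}\downarrow_SX\to\Delta^m\downarrow_SX$ is a weak equivalence, and $\{c\}\downarrow_SX$ is naturally weakly equivalent to $c\backslash X$.*

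*Proof.* For a $k$-simplex $z$ of $\Delta^m$, let $0z$ be the $(k+1)$-simplex obtained by prepending $0$. Define a bisimplicial set by
$$G_{k,\bullet}=\coprod_{z\in(\Delta^m)_k}\sigma(0z)\backslash X.$$
Deleting the vertices of $z$, or the prepended vertex, gives
$$c\backslash X\longleftarrow G\longrightarrow\Delta^m\downarrow_SX.$$
The left map is an augmentation with an extra degeneracy, which repeats the prepended vertex. So it is a weak equivalence. The right map is a weak equivalence on rows, since by Proposition 3.4 both $\sigma(0z)\backslash X$ and $\sigma(z)\backslash X$ map by equivalences to $\sigma(z_k)\backslash X$.

The zigzag is natural in $X$ and compatible with $\{0\}\subset\Delta^m$. Both assertions follow. ∎

**Proposition 4.2.** *Let $E\to S$ be proper, with a vertex $e$ over $c$ such that $\{e\}\to E$ is left anodyne. Then $X\times_SE$ and $c\backslash X$ are connected by a zigzag of weak equivalences, natural in $X\to S$. In particular:*

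*(a) $c\Downarrow X$ and $c\backslash X$ are naturally weakly equivalent;*

*(b) $X\mapsto c\backslash X$ sends right anodyne maps to weak equivalences.*

*Proof.* The functor $Z\mapsto Z\downarrow_SX$ preserves colimits and monomorphisms. By Lemmas 4.1 and 1.5, it sends $\{e\}\to E$ to a weak equivalence. Together with 2.2(d), this gives
$$X\times_SE\simeq E\downarrow_SX\simeq\{c\}\downarrow_SX\simeq c\backslash X.$$
For (a), use Lemma 3.6 and Theorem 3.7. For (b), factor $\{c\}\to S$ as a left anodyne map followed by a left fibration, and use 2.2(c). ∎

**4.3.** Fix a class $\mathcal W$ of morphisms of $\mathrm{Ho}$, closed under isomorphism of arrows. We assume that it contains every sum of simplicial maps in $\mathcal W$, and the diagonal of every bisimplicial map whose rows are in $\mathcal W$. The weak equivalences, the $k$-connected maps and the homology isomorphisms are examples.

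**Theorem 4.4.** *For a map $f:X\to Y$ over $S$, the following are equivalent:*

*(a) $c\backslash f\in\mathcal W$ for every vertex $c$;*

*(b) $c\Downarrow f\in\mathcal W$ for every vertex $c$;*

*(c) $f\times_SE\in\mathcal W$ for every proper map $E\to S$;*

*(d) $f\times_SE\in\mathcal W$ for every left fibration $E\to S$.*

*They imply $f\in\mathcal W$.*

*Proof.* Conditions (a) and (b) are equivalent by 4.2(a). Assume (a). By Proposition 3.4, $z\backslash f\in\mathcal W$ for every simplex $z$. Hence $Z\downarrow_Sf\in\mathcal W$ for every $Z\to S$, and (c) follows from 2.2(d).

Left fibrations are proper, so (c) implies (d). Condition (d) implies (a), by Proposition 4.2 applied to the factorisation of $\{c\}\to S$ used in its proof. For the last assertion take $E=S$. ∎

For a set $\Sigma$ of vertices, let $S_\Sigma\subset S$ consist of the simplices with all vertices in $\Sigma$. It is again a higher category.

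**Theorem 4.5.** *The following are equivalent:*

*(a) $S_\Sigma/d$ is weakly contractible for every vertex $d$ of $S$;*

*(b) for every class $\mathcal W$ as in 4.3 and every map $f$ over $S$, if $c\backslash f\in\mathcal W$ for all $c\in\Sigma$, then $f\in\mathcal W$;*

*(c) the statement in (b) holds for the class of weak equivalences.*

*Proof.* Assume (a). By the dual of Proposition 3.4, $S_\Sigma/x$ is weakly contractible for every simplex $x$ of $S$. So $S_\Sigma\downarrow_SX\to X$ is a weak equivalence for every $X$. Under the hypothesis in (b), $S_\Sigma\downarrow_Sf$ lies in $\mathcal W$, as in the previous proof. This gives (b), which implies (c).

Assume (c), and let $f$ be the inclusion $S_\Sigma/d\to S/d$. For $c\in\Sigma$, the map $c\backslash f$ is obtained by applying $Z\mapsto Z\times_SS/d$ to $c\backslash S_\Sigma\to c\backslash S$. This functor sends left anodyne maps to weak equivalences, by the dual of 4.2(b). Lemma 3.6, applied to $S_\Sigma$ and to $S$, then shows that $c\backslash f$ is a weak equivalence. Hence $f$ is one, and $S/d$ is contractible. ∎

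When $S$ is a Street nerve, this last $f$ is the nerve of a strict ∞-functor, by the dual of [AM2, 2.11]. Condition (a) is thus necessary even for strict commutative triangles.

## 5. A Theorem A for 2-triangles

**5.1.** A *2-triangle* over $S$ consists of:

- soft semi-simplicial sets $A$ and $B$;
- semi-simplicial maps $u:A\to B$, $v:A\to S$ and $w:B\to S$;
- a simplicial homotopy $\alpha:\widehat A\times\Delta^1\to S$ from the map induced by $v$ to the map induced by $wu$.

The mapping cylinder
$$M=(\widehat A\times\Delta^1)\amalg_{\widehat A\times\{1\}}\widehat B$$
maps to $S$ by $\alpha$ and $w$. Let $i:\widehat A\to M$ be the inclusion at $0$. The inclusion $j:\widehat B\to M$ is right anodyne. For a proper map $E\to S$, consider
$$A\times_SE\to\widehat A\times_SE\xrightarrow{\ i\ }M\times_SE\xleftarrow{\ j\ }\widehat B\times_SE\leftarrow B\times_SE.$$
By Theorem 2.3 and 2.2(c), all these maps except possibly $i$ are weak equivalences. They therefore define a morphism
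$$\alpha_E:A\times_SE\to B\times_SE$$
in $\mathrm{Ho}$. The retraction $M\to\widehat B$ shows that $\alpha_S=u$. If $v=wu$ and $\alpha$ is constant, this retraction lies over $S$, and $\alpha_E=u\times_SE$. Taking $E=c\Downarrow S$, which is proper by Theorem 3.7, we get $\alpha_c:c\Downarrow A\to c\Downarrow B$.

The 2-triangle is *normalised* if $A,B,u,v,w$ are simplicial and $\alpha$ comes from a simplicial map $A\times\Delta^1\to S$. In that case the counits map $M$ to $M'=(A\times\Delta^1)\amalg_AB$ over $S$, so $\alpha_E$ can be computed using $M'$. By 4.2(b), the diagram $c\backslash A\to c\backslash M'\leftarrow c\backslash B$ defines a morphism $c\backslash A\to c\backslash B$ in $\mathrm{Ho}$. By 4.2(a), this morphism is isomorphic to $\alpha_c$.

**Theorem 5.2** (Theorem A). *Let $S$ be a higher category and $\mathcal W$ a class as in 4.3. For a 2-triangle over $S$, the following are equivalent:*

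*(a) $\alpha_c:c\Downarrow A\to c\Downarrow B$ lies in $\mathcal W$ for every vertex $c$;*

*(b) $\alpha_E\in\mathcal W$ for every left fibration $E\to S$;*

*(c) $\alpha_E\in\mathcal W$ for every proper map $E\to S$.*

*They imply $u\in\mathcal W$. For this conclusion it suffices that $\alpha_c\in\mathcal W$ for all $c$ in a set $\Sigma$ satisfying 4.5(a). If the 2-triangle is normalised, $\alpha_c$ may be replaced throughout by $c\backslash A\to c\backslash B$.*

*Proof.* By 5.1, $\alpha_E$ is isomorphic to $i\times_SE$ as an arrow of $\mathrm{Ho}$. Apply Theorems 4.4 and 4.5 to the simplicial map $i:\widehat A\to M$ over $S$, using 4.2(a) to pass between the two kinds of slices. The normalised case follows from the end of 5.1. ∎

Replacing $S$ by $S^{\mathrm{op}}$ gives the statements for slices over an object.

**Remark 5.3.** Softness cannot be omitted. Let $B=S$ be a Kan complex $K(\mathbb Z,2)$ with one vertex $c$ and one edge. Let $A$ be the semi-simplicial set consisting of this vertex alone. Then $c\Downarrow A$ is a point and $c\Downarrow B$ is contractible, but $A\to B$ is not a weak equivalence.

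The base cannot be an arbitrary simplicial set either. Let $S=\Lambda^2_1$, and let $X$ consist of two copies of $S$ glued at the vertices $0$ and $2$. All slices $c\backslash X$ and $c\backslash S$ are contractible, but $X$ is a circle.

## 6. The ordinary slices of a non-normalised functor

For a semi-simplicial map $A\to S$, we now consider $c\backslash A$ itself. We first need a form of the Yoneda lemma. We write $\mathrm{Map}_S$ for the simplicial set of maps over $S$.

**Lemma 6.1.** *For vertices $c$ and $d$, evaluation at $1_d$ is a weak equivalence*
$$\mathrm{ev}:\Gamma=\mathrm{Map}_S(d\backslash S,\,c\backslash S)\longrightarrow H=c\backslash\{d\}.$$

*Proof.* Put $T=d\backslash S$. Let $Q_{k,l}$ be the set of lifts to $c\backslash S$ of the canonical map
$$\Delta^k\star(T\times\Delta^l)\to\Delta^0\star T\to S.$$
Restriction to the two factors of the join gives $a:Q\to H$ and $b:Q\to\Gamma$.

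View $z\in H_k$ as a $(k+1)$-simplex of $S$, and let $z'=d_0z$, which is totally degenerate at $d$. The fibre of $Q_{k,\bullet}$ over $z$ is the simplicial set of sections of $T\times_{z'\backslash S}z\backslash S\to T$. Here $T\to z'\backslash S$ is given by degeneracies, so its simplices are thin at every vertex. By Proposition 3.4 the fibre is contractible. Hence $a$ is a weak equivalence.

Restriction to $\{1_d\}\subset T$ gives a map $Q\to H\downarrow_HH$. Its composites with the two projections are $a$ and $\mathrm{ev}\circ b$. By 1.3, $\mathrm{ev}\circ b$ is a weak equivalence.

Finally, the map $\Delta^0\star\Delta^0\star T\to\Delta^0\star T\to S$ defines a retraction $\Delta^0\star T\to T$ over $S$. It yields maps
$$\Delta^k\star(T\times\Delta^l)\to T\times(\Delta^k\star\Delta^l),$$
and hence a map $\Gamma\downarrow_\Gamma\Gamma\to Q$. Its composite with $b$ is the second projection, which is a weak equivalence. So $b$ has both a left and a right inverse in $\mathrm{Ho}$. Thus $b$ and $\mathrm{ev}$ are weak equivalences. ∎

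**Theorem 6.2.** *Let $A$ and $B$ be soft, and let $u:A\to B$ and $w:B\to S$ be semi-simplicial maps. If $c\backslash A\to c\backslash B$ is a weak equivalence for every vertex $c$, then $u$ is a weak equivalence.*

*Proof.* Fix $c$. We show that, for soft $X$, the object $c\backslash\widehat X$ is a retract of $c\backslash X$ in $\mathrm{Ho}$, naturally in $X$ over $S$. The hypothesis then makes $c\backslash\widehat A\to c\backslash\widehat B$ a weak equivalence, and Theorem 4.4 applies.

For a simplex $z$ of $S$, put $\Gamma(z)=\mathrm{Map}_S(z\backslash S,c\backslash S)$. This is covariant for inclusions of faces. By Proposition 3.4, the inclusion of the last vertex of $z$ induces a homotopy equivalence.

For any semi-simplicial map $v:X\to S$, let $W(X)$ and $W'(X)$ be the realisations of the semi-simplicial bar constructions
$$[k]\mapsto\coprod_{x^0\to\dots\to x^k}\big|\Gamma(vx^0)\times x^k\backslash X\big|,\qquad [k]\mapsto\coprod_{x^0\to\dots\to x^k}\big|\Gamma(vx^0)\times x^k\backslash\widehat X\big|.$$
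The sums run over chains in the category $\mathrm{el}(X)$ of simplices of $X$ and inclusions of faces. Evaluation gives a natural commutative square
$$\begin{array}{ccc}W(X)&\longrightarrow&|c\backslash X|\\ \downarrow&&\downarrow\\ W'(X)&\longrightarrow&|c\backslash\widehat X|.\end{array}$$
For $X$ soft, the left map is a weak equivalence by Corollary 2.4. It remains to show that the bottom map is one for every $X$.

The slices $x\backslash\widehat X$ are contractible, so $W'(X)$ is naturally equivalent to the homotopy colimit of $\Gamma\circ v$ over $\mathrm{el}(X)$. The bar construction for this homotopy colimit preserves colimits and monomorphisms in $X$, as its terms are sums indexed by the simplices $x^k$. Cell induction thus reduces us to the case where $X$ is the semi-simplicial $n$-simplex.

In that case $\mathrm{el}(X)$ has a terminal object, so the inclusion of the last vertex induces a weak equivalence on $W'$. It induces one on $c\backslash\widehat X$ by 4.2(b). We are reduced to $n=0$, which is Lemma 6.1. ∎

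**Example 6.3.** The map $c\backslash A\to c\backslash\widehat A$ need not be a weak equivalence, even for an oplax functor of 2-categories.

Let $D$ have as objects the ordered sets $a_n=\{1<\dots<n\}$ and $b_n=\{1<\dots<n<\infty\}$, for $n\ge0$. Its morphisms are all monotone maps with source some $a_n$, and the monotone maps $f:b_n\to b_m$ with $f^{-1}(\infty)=\{\infty\}$. Adjoining a new least element defines a monad $t$ on $D$, whose multiplication $\mu$ merges the two new elements. Thus $t$ is a comonad on $K=D^{\mathrm{op}}$.

Let $C$ be the 2-category with objects $c$ and $x$ such that $C(c,x)=K$, $C(x,x)=\mathrm{End}(K)$, $C(c,c)$ is terminal and $C(x,c)$ is empty. The comonad is an oplax functor from the point to $C$. It gives a semi-simplicial map from the simplicial set $A=\Delta^0$ to $NC$.

By B.1 below, $c\Downarrow A$ is the nerve of the co-Kleisli category of $t$. This category has the terminal object $a_0$. So $c\Downarrow A$ is contractible, and so is $c\backslash\widehat A$, by 2.3 and 4.2.

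An edge of $c\backslash A$ from $f_0$ to $f_1$ is a morphism $\psi_{01}:tf_0\to f_1$ of $D$. A 2-simplex is a triple of edges with
$$\psi_{02}\circ\mu=\psi_{12}\circ t\psi_{01}.$$
If $f_1=b_0$, the right side separates the two least elements of $ttf_0$, whereas the left side merges them. So $b_0$ is never the middle vertex of a 2-simplex.

It follows that the function equal to $1$ on edges ending at $b_0$, and to $0$ on the others, is a cocycle. It takes the value $1$ on a loop of edges $a_0\to b_0\to b_1\leftarrow a_0$. Hence $H^1(c\backslash A;\mathbb Z)\ne0$.

The commutative triangle given by $A\to\widehat A$ therefore satisfies the conditions of Theorem 5.2, but not the hypothesis of Theorem 6.2.

## Appendix A. The nerve of a Gray ∞-category

**A.1.** A *Gray ∞-category* is a category enriched in strict ∞-categories with the Gray tensor product [AM2, Appendix B], [AG]. Its cells need not satisfy the exchange law, even up to equivalence. We define its nerve by the usual cubical construction; compare [KV].

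Let $D_1$ be the category $0\to1$. It is a monoid for $\otimes$, with multiplication $\max:D_1\otimes D_1\to D_1\times D_1\to D_1$. Let $G_n$ be the Gray ∞-category with objects $0,\dots,n$ and
$$G_n(i,j)=D_1^{\otimes(j-i-1)}\qquad(i<j),$$
with coordinates $t_{j-1},\dots,t_{i+1}$. We take $G_n(i,i)$ terminal, and $G_n(i,j)$ empty for $i>j$. Composition at $j$ inserts $t_j=1$.

A monotone map $\theta$ acts on $G_n(i,j)$ by $t'_{l'}=\max\{t_l:\theta(l)=l'\}$ for $\theta(i)<l'<\theta(j)$. An empty maximum is $0$, and the remaining coordinates are forgotten.

The nerve $N\mathbb C$ of a Gray ∞-category $\mathbb C$ has as $n$-simplices the enriched functors $x:G_n\to\mathbb C$. The component $G_n(0,n)\to\mathbb C(x_0,x_n)$ is the *main cube* of $x$. A cube of positive dimension is *thin* if it sends its top cell to an identity. A simplex of dimension at least 2 is thin if its main cube is thin, and an edge is thin if it is degenerate. Degenerate simplices of dimension at least 2 are thin, since their main cubes factor through cubes of lower dimension.

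**Proposition A.2.** *The nerve $N\mathbb C$ satisfies (F) and (U).*

*Proof.* We use the following theorem of Steiner [Ste, Example 2.9 and Theorem 2.14]. Consider an open box in a strict ∞-category, missing the face $t_k=0$. Suppose that every proper face in which $t_k$ is free, and in which no adjacent coordinate is fixed at $0$, is thin. Then the box has a unique thin filler.

In the main cube of an $n$-simplex $x$, the face $t_l=0$ is the main cube of $d_lx$. The face $t_l=1$ is the composite of the main cubes of the faces $\{0,\dots,l\}$ and $\{l,\dots,n\}$. An inner horn $\Lambda^n_k$ therefore determines an open box missing $t_k=0$, and thin fillers of the horn correspond to thin fillers of the box.

Suppose that the horn is admissible, and consider a face of the box of the above kind. It is the composite in $\mathbb C$ of a tensor product of main cubes. The factor involving $t_k$ is the main cube of a proper face of $\Delta^n$ containing $k-1,k,k+1$. This factor is therefore thin.

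A thin $r$-cube factors through a sub-$(r-1)$-category. Moreover, the tensor product of an $a$-category and a $b$-category is an $(a+b)$-category: this is true for disks, and it extends by colimits. So the whole face is thin, and Steiner's theorem applies. ∎

## Appendix B. Comparison with the strict theorem

**B.1.** Let $C$ be a strict ∞-category and $\mathcal O_n$ the $n$-th oriental. By [V1, §§7.2 and 11.4], marked maps $\Delta^n\times\Delta^1\to NC$ correspond naturally to ∞-functors $\mathcal O_n\otimes D_1\to C$. Thus $c\Downarrow NC$ is the nerve of the lax comma ∞-category $c\downarrow'C$ of [AM2, 6.3].

When $C$ is a 2-category, the definition unwinds as follows. Take a simplex of $NC$ with vertices $x_i$, edges $g_{ij}$ and 2-cells $\gamma_{ijk}:g_{ik}\Rightarrow g_{jk}g_{ij}$. A lift to $c\Downarrow NC$ consists of 1-cells $f_i:c\to x_i$ and 2-cells $\theta_{ij}:g_{ij}f_i\Rightarrow f_j$ such that
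$$\theta_{ik}=\theta_{jk}\circ(g_{jk}\theta_{ij})\circ(\gamma_{ijk}f_i)\qquad(i<j<k).$$
Pulling back along an oplax functor $v$ gives the nerve of the comma 2-category whose 1-cells are the pairs $(g,\ v(g)f\Rightarrow f')$.

**B.2.** Consider now strict ∞-functors $u,v,w$ and an oplax transformation $\alpha:D_1\otimes A\to C$ from $v$ to $wu$. By [AM2, Appendix A], there is a map $s:NA\times\Delta^1\to N(D_1\otimes A)$ compatible with the two ends. Composing it with the nerve of $\alpha$ gives a normalised 2-triangle over $NC$.

There is a natural isomorphism $N(c\backslash A)\cong c\backslash NA$ [AM2, 2.11]. Moreover, a triangle commuting up to an oplax transformation induces an ∞-functor $c\backslash(u,\alpha)$ on slices, compatibly with composition of triangles [AM2, 6.8 and 7.5].

**Proposition B.3.** *The morphism $c\backslash NA\to c\backslash NB$ of 5.1 is represented by the nerve of $c\backslash(u,\alpha)$.*

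*Proof.* Let $\pi:D_1\otimes A\to A$ be the projection. The composite $\beta=\alpha\circ(\max\otimes A)$ is an oplax transformation from the ∞-functor $\alpha$ to $wu\pi$. The triangle $(u\pi,\beta)$ restricts to $(u,\alpha)$ at the end $0$, and to $(u,\mathrm{id})$ at the end $1$.

Compose the nerve of $c\backslash(u\pi,\beta)$ with $c\backslash s$. This gives a map
$$c\backslash(NA\times\Delta^1)\to c\backslash NB$$
whose ends are the nerves of $c\backslash(u,\alpha)$ and of $c\backslash u$. It glues with the identity of $c\backslash NB$ to give a retraction $c\backslash M'\to c\backslash NB$. In $\mathrm{Ho}$, this retraction is inverse to the inclusion of $c\backslash NB$. Its restriction to $c\backslash NA$ is the nerve of $c\backslash(u,\alpha)$. ∎

The theorem of Ara and Maltsiniotis is therefore a special case of Theorem 5.2.
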